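# Symplectic quantum Howe duality by matching parentheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the integral quantum Howe duality for $(\mathfrak{sp}_{2n},\mathfrak{sl}_2)$ of Bodish and Tubbenhauer. The symplectic generators act by cups and caps. Matching parentheses then filters the exterior algebra for both actions at once, and one lemma of linear algebra gives both centralizer statements. The proof works over every commutative ring. It also shows that a dual is missing from the published Hom formulas.

## 1. Introduction

Let $R$ be a nonzero commutative ring with a unit $q$, for example $\mathbb A=\mathbb Z[q,q^{-1}]$. Let $U$ and $U'$ be the divided power quantum groups of $\mathfrak{sp}_{2n}$ and $\mathfrak{sl}_2$ over $R$, and let $\Lambda$ be the quantum exterior algebra of type $C_n$. Write $\Delta$ and $\nabla$ for Weyl and dual Weyl modules. The definitions are in §2.

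**Theorem.**

**(a)** $\Lambda$ is $R$-free and carries commuting actions of $U$ and $U'$.

**(b)** The maps $U\to\operatorname{End}_{U'}(\Lambda)$ and $U'\to\operatorname{End}_U(\Lambda)$ are surjective.

**(c1)** $\Lambda$ is tilting for $U$ and for $U'$. It has a filtration $0=N_{-1}\subset N_0\subset\dots\subset N_n=\Lambda$ by $U\otimes U'$-submodules with
$$N_j/N_{j-1}\cong\Delta(\varpi_{n-j})\otimes\nabla(j).$$
In particular, $[\Lambda]=\sum_{k=0}^n[\Delta(\varpi_k)\otimes\nabla(n-k)]$.

**(c2)** For $0\le k\le n$,
$$\operatorname{Hom}_U(\Delta(\varpi_k),\Lambda)\cong\Delta(n-k),\qquad \operatorname{Hom}_{U'}(\Delta(n-k),\Lambda)\cong\Delta(\varpi_k).$$
Equivalently, the duals of these Hom spaces are $\nabla(n-k)$ and $\nabla(\varpi_k)$.

**(c3)** The algebras $\operatorname{End}_{U'}(\Lambda)$ and $\operatorname{End}_U(\Lambda)$ are split quasi-hereditary. Their standard and costandard modules are $\Delta(\varpi_k),\nabla(\varpi_k)$ and $\Delta(k),\nabla(k)$ respectively, for $0\le k\le n$. For both algebras, $\Lambda$ is a full tilting module.

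**One correction.** For $R=\mathbb A$ this contains the main theorem of [BT, §1.2], except that [BT] prints $\nabla$ on the right-hand sides in (c2). The printed formulas hold for characters and over $\mathbb Q(q)$. As isomorphisms of modules over $\mathbb A$, both fail for $n=2$ (Remark 9). The form (c2) agrees with the computation of $\ker F$ in [BT, §4.5].

### Previous work

The case $R=\mathbb C$, $q=1$ is due to Howe [Ho]. Adamovich and Rybnikov [AR] treated $q=1$ in positive characteristic using tilting modules. The only proof of the integral quantum theorem that I know is the one in [BT]. It has three stages:

1. The case $R=\mathbb Q(q)$ is deduced from Howe's theorem.
2. The tilting property is proved using symplectic crystals, Lusztig's braid operator and the tensor product theorem for tilting modules.
3. The remaining assertions are proved using the canonical basis of $\dot U$, generalized $q$-Schur algebras, Ext-vanishing, a dimension count over every field, and Ringel duality.

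General double centralizer theorems, such as [HX], take quasi-heredity and the tilting property as hypotheses.

### What is new

The contribution is the proof, which uses none of the tools in this list and no result of [BT]. After the actions are written down (§3), it consists of one unitriangular change of basis (§4) and one lemma of linear algebra applied twice (§5). Tilting and quasi-heredity come out as consequences. The proof covers arbitrary $R$ and gives explicit bases of both centralizers.

Several ingredients are known.

- The two actions are those of [BT].
- For $q=1$, Kerler [Ke, §2] observed that the symplectic generators act on weight spaces by cups and caps.
- The basis of Lemma 5 is the graphical basis of Frenkel and Khovanov [FK]. It appears in [BT] as "rainbow diagrams". We need only its unitriangularity.
- Lemma 8 is in the spirit of the cellular bases of [GL, DG].

We do not use Schur–Weyl duality for Temperley–Lieb algebras.

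## 2. Definitions

We use only textbook facts about quantum groups [Ja, Lu]. They are stated in this section.

**Quantum groups.** The simple roots of $\mathfrak{sp}_{2n}$ are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=2\epsilon_n$. Put $\varpi_k=\epsilon_1+\dots+\epsilon_k$, $q_i=q$ for $i<n$, and $q_n=q^2$. The generators are $e_i,f_i,k_i^{\pm1}$. The group-like element $k_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and the coproduct is
$$e_i\mapsto e_i\otimes1+k_i\otimes e_i,\qquad f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i .$$

For $\mathfrak{sl}_2$ put $t=-q$. We use generators $E,F,K^{\pm1}$ with
$$KE=t^2EK,\qquad KF=t^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{t-t^{-1}}.$$
The group-like element $K$ acts on weight $m$ by $t^m$, and the coproduct is
$$E\mapsto1\otimes E+E\otimes K,\qquad F\mapsto F\otimes1+K^{-1}\otimes F.$$
Changing the sign of $E$ gives the usual presentation with parameter $q$ and the same integral form. This convention absorbs the types $\pm1$ of [BT]. We write both actions on the left, so no "op" appears.

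Lusztig's $\mathbb A$-forms are generated by the divided powers, the group-like generators and the Cartan binomials. The algebras $U,U'$ are their base changes to $R$. The $\mathbb A$-forms are stable under the coproduct. They are also stable under the anti-involution $\rho$ that fixes $k_i$ and $K$ and satisfies
$$\rho(f_i)=q_ik_i^{-1}e_i,\qquad \rho(F)=tK^{-1}E.$$

All our modules are direct sums of finitely many weight spaces. The Cartan binomials of $U'$ act on weight $m$ by the Gaussian binomials $\left[{m+b\atop r}\right]_t$. For fixed $b$, the matrix of these numbers with $0\le m+b\le 2b$ and $0\le r\le2b$ is unitriangular. So *each weight projector is the action of an element of $U'$*. The same holds for $U$, by taking a product over $i$.

**Weyl modules.** Over $\mathbb Q(q)$, a finite-dimensional module generated by a highest weight vector $v$ of weight $\lambda$ is simple. The Weyl module $\Delta_{\mathbb A}(\lambda)$ is the module generated by $v$ over the $\mathbb A$-form. Put
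$$\Delta(\lambda)=R\otimes_{\mathbb A}\Delta_{\mathbb A}(\lambda),\qquad \nabla(\lambda)=\Delta(\lambda)^\vee,$$
where $M^\vee=\operatorname{Hom}_R(M,R)$ with action through $\rho$. These are the usual modules. (In [BT] the dual is formed with the antipode and the Chevalley involution. This differs from $\rho$ by rescaling each pair $e_i,f_i$ by mutually inverse units, which is undone by rescaling weight spaces.)

A module is *tilting* if it has a $\Delta$-filtration and a $\nabla$-filtration. Over a quasi-hereditary algebra, a tilting module is *full* if, for each label, it has a tilting direct summand in which that standard module occurs once and all other standard factors have smaller labels. Over a field this means that every indecomposable tilting module is a summand [Ri].

**The exterior algebra.** Order the indices by $1<\dots<n<-n<\dots<-1$. The vector representation $V$ has basis $v_{\pm i}$, of weights $\pm\epsilon_i$, and
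$$f_iv_i=v_{i+1},\quad f_iv_{-(i+1)}=v_{-i}\quad(i<n),\qquad f_nv_n=v_{-n}.$$
The $e_i$ reverse these arrows, and all other values are zero. The algebra $\Lambda$ is the quotient of the tensor algebra of $V$ by the relations
$$v_a^2=0,\qquad v_bv_a=t\,v_av_b\quad(a<b,\ b\ne-a),\tag{1}$$
$$v_{-i}v_i=-t^2v_iv_{-i}+(1-t^2)\sum_{l=i+1}^nt^{\,l-i}v_lv_{-l}\quad(1\le i\le n).\tag{2}$$

**Lemma 1.** *The strictly increasing monomials form an $R$-basis of $\Lambda$. Over $\mathbb Q(q)$, the action of $U$ on the tensor algebra descends to $\Lambda$.*

This lemma only sets up the module. Its proof is independent of everything else and is given in §7.

## 3. The two actions

Encode an increasing monomial as a word of length $n$. Its $i$-th letter records which of $v_i,v_{-i}$ occur:

| occurring | only $v_i$ | only $v_{-i}$ | both | neither |
|---|---|---|---|---|
| letter | $+$ | $-$ | $x$ | $y$ |

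Thus $\Lambda=X^{\otimes n}$, where $X$ has basis $+,-,x,y$. Let $(\ ,\ )$ be the bilinear form for which words are orthonormal, and let $*$ denote the adjoint. Put
$$W=Rx\oplus Ry,\qquad c=xy+q^{-1}yx=xy-t^{-1}yx\in W\otimes W.$$

**The action of $U'$.** Let $+$ and $-$ span trivial modules. Let $W$ be the vector representation, with $x,y$ of weights $1,-1$ and $Ey=x$, $Fx=y$. Then $U'$ acts on $X^{\otimes n}$ by the coproduct. Explicitly, $E$ changes one $y$ to $x$ and applies $K$ to the letters on its right. Similarly, $F$ changes one $x$ to $y$ and applies $K^{-1}$ to the letters on its left. It follows that
$$F^*=tK^{-1}E,\qquad Ec=Fc=0.$$
So $*$ induces $\rho$ on $U'$. The *cup* $R\to W\otimes W$, $1\mapsto c$, is $U'$-linear, and hence so is its adjoint, the *cap* $u\mapsto(c,u)$. Here and below, statements about divided powers are checked over $\mathbb A\subset\mathbb Q(q)$ and then specialized. Write $\Lambda[j]$ for the $U'$-weight space of weight $j$.

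**Lemma 2.** *The operator $f_n$ changes a last letter $+$ to $-$, and $e_n$ does the reverse. They kill all other words. For $i<n$, the operators $f_i,e_i$ act on letters $i,i+1$ as follows, where $w\in W$ and $u\in W\otimes W$:*
$$\begin{array}{lllll}
f_i:&({+}w)\mapsto(w{+}),&(w{-})\mapsto({-}w),&({+}{-})\mapsto c,&u\mapsto q(c,u)\,({-}{+}),\\[2pt]
e_i:&(w{+})\mapsto({+}w),&({-}w)\mapsto(w{-}),&({-}{+})\mapsto c,&u\mapsto q(c,u)\,({+}{-}).
\end{array}$$
*They kill all other pairs.*

*Proof.* The case $i=n$ follows from $v_{\pm n}^2=0$. For $i<n$, the generators with indices other than $\pm i,\pm(i+1)$ are invariant under $e_i,f_i,k_i$, so they can be ignored. What remains is the tensor product
$$\langle1,\ v_i,\ v_{i+1},\ v_iv_{i+1}\rangle\otimes\langle1,\ v_{-(i+1)},\ v_{-i},\ v_{-(i+1)}v_{-i}\rangle .$$
In each factor the two outer vectors are invariant, and the two middle vectors span the two-dimensional representation. Pairing a middle vector with an outer one gives the first two columns. Pairing two middle vectors gives the words $+-$, $xy$, $yx$, $-+$, on which the coproduct gives the last two columns. ∎

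We have $q(c,c)=q+q^{-1}$. Hence, for $i<n$, the divided power $f_i^{(2)}$ sends $+-$ to $-+$ and kills the other pairs, and $e_i^{(2)}$ does the reverse. Higher powers vanish, as do $e_n^2$ and $f_n^2$. So the action is defined over $\mathbb A$, and therefore over $R$.

Every map in Lemma 2 is built from identities, cups and caps, so it is $U'$-linear. Also $U'$ preserves the $U$-weight spaces. **This proves (a).**

The table also shows that $f_i^*=q_ik_i^{-1}e_i$. Thus $\Lambda\cong\Lambda^\vee$ for both actions. In particular, the images $S,S'\subset\operatorname{End}_R(\Lambda)$ of $U,U'$ are stable under $*$.

The $U$-weights of $\Lambda$ are the sequences $\mu\in\{+,0,-\}^n$. If $\mu$ has $m$ zeros, then deleting the signs from each word identifies $\Lambda_\mu$ with
$$T_m:=W^{\otimes m}.$$
This identification respects the form and the action of $U'$. The words *cup* and *cap* will also denote the maps between $T_m$ and $T_{m+2}$ given by a cup or cap in two adjacent positions.

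**Lemma 3.** *Every map $\Lambda_\mu\to\Lambda_\nu$ that is an identity, a cup or a cap under these identifications lies in $S$, when extended by zero.*

*Proof.* The weight projectors lie in $S$. For $i<n$, the operators $e_i,f_i,e_i^{(2)},f_i^{(2)}$ let us exchange any two distinct adjacent entries of $\mu$. The operators $e_n,f_n$ change the sign of the last entry. All these moves induce the identity of $T_m$, and they connect any two weights with $m$ zeros.

The cup after position $p$ of $T_m$ is the action of $f_{p+1}$ on the weight $(0^p,+,-,0^{m-p},+^{n-m-2})$. Caps are adjoints of cups. ∎

From now on we regard $T_j$ as the particular weight space $\Lambda_{\varpi_{n-j}}$, and we put
$$h_j=x^j\in T_j .$$
In $\Lambda$ this is the word $+^{n-j}x^j$. It is killed by $E$, by every $e_i$ and by every cap. It spans $T_j\cap\Lambda[j]$, and all other $U'$-weights of $T_j$ are smaller than $j$.

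## 4. The filtration

Let $I_j\subset T_j$ be the sum of the images of the cups. Let $G_j=I_j^\perp\subset T_j$ be the common kernel of the caps. Both are $U'$-submodules. Call the words $y^ax^{j-a}$ *reduced*.

**Lemma 4.** *The module $G_j=U'h_j$ is isomorphic to $\Delta(j)$ and is a free $R$-direct summand of $T_j$. The quotient $T_j/I_j$ is isomorphic to $\nabla(j)$ and has the reduced words as a basis. Every nonzero submodule of $\nabla(j)$ contains a nonzero vector of weight $j$.*

*Proof.* For a word $w$, let $\ell(w)$ count the pairs consisting of an $x$ and a later $y$. Put $g_a=\sum t^{-\ell(w)}w$, summed over the words of length $j$ with $a$ letters $y$.

A vector is killed by all caps exactly when each coefficient of a word $\cdots xy\cdots$ is $t^{-1}$ times the coefficient of $\cdots yx\cdots$. So $g_0,\dots,g_j$ is a basis of $G_j$. The reduced words span $T_j/I_j$, because $xy\equiv t^{-1}yx$ there. Moreover $(g_a,y^bx^{j-b})=\delta_{ab}$. Hence $G_j$ is a direct summand, and $T_j/I_j\cong G_j^\vee$ has the stated basis.

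Comparing coefficients of the reduced word gives
$$Fg_{a-1}=\sum_{p=1}^at^{p-1}t^{-(a-p)}\,g_a=[a]_t\,g_a .$$
So $g_a=F^{(a)}h_j$ and $G_j=U'h_j\cong\Delta(j)$, first over $\mathbb A$ and then over $R$ by base change.

Finally, a nonzero $\xi\in G_j^\vee$ is nonzero on some $F^{(a)}h_j$. Then $\rho(F^{(a)})\xi$ has a nonzero component of weight $j$. ∎

A *cup diagram* on $m$ points in a row is a set of disjoint noncrossing arcs, each joining two of the points, such that no arc encloses a free point. If it has $j$ free points, it defines a map $T_j\to T_m$ that places the input at the free points and $c$ on each arc. These maps are exactly the composites of cups, as one sees by removing an innermost arc.

Let $D_j$ be the set of maps $T_j\to\Lambda_\mu\subset\Lambda$ obtained in this way, for all weights $\mu$. By Lemma 3, $D_j\subset S$.

**Lemma 5.** *The vectors $d(r)$, with $0\le j\le n$, $d\in D_j$ and $r$ a reduced word of length $j$, form a basis of $\Lambda$.*

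*Proof.* Work in one weight space $\Lambda_\mu\cong T_m$. In a word $w$, read $x$ as "(" and $y$ as ")", and match parentheses. The matched pairs form a cup diagram $d$, and the unmatched letters spell a reduced word $r$. This is a bijection $w\leftrightarrow(d,r)$. Its inverse writes $x,y$ at the left and right ends of each arc, and $r$ at the free points.

Now $d(r)$ is $w$ plus a combination of words obtained by exchanging the ends of some arcs. Each exchange increases the sum of the positions of the letters $x$. So the transition matrix is unitriangular. ∎

Define
$$N_j=\sum_{i\le j}\ \sum_{d\in D_i}d(T_i),\qquad H_j=N_j\cap\Lambda[j].$$
For $d\in D_j$ we have $d(I_j)\subset N_{j-1}$. By induction, $N_j$ is therefore spanned by the basis vectors $d(r)$ with $r$ of length at most $j$. This has two consequences:
$$\bigoplus_{d\in D_j}\nabla(j)\xrightarrow{\ \sim\ }N_j/N_{j-1}\quad\text{as $U'$-modules, via the maps } d;\tag{3}$$
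$$H_j\text{ is an $R$-direct summand of }\Lambda[j]\text{ with basis }\{d(h_j):d\in D_j\}.\tag{4}$$

**Lemma 6.** *For $-1\le j\le n$, the module $N_j$ is the largest $U'$-submodule of $\Lambda$ whose weights are all at most $j$. In particular, it is $U$-stable.*

*Proof.* The weights of $N_j$ are at most $j$. Let $L\neq0$ be a submodule with weights at most $j$, and take the least $i$ with $L\subset N_i$. By (3), $L$ has a nonzero map to $\nabla(i)$. By Lemma 4, $i$ is then a weight of $L$. So $i\le j$.

For the last assertion, apply this to $sN_j$ with $s\in S$. ∎

**Proposition 7.** *We have $H_j=Uh_j\cong\Delta(\varpi_{n-j})$. As $U\otimes U'$-modules, $N_j/N_{j-1}\cong H_j\otimes\nabla(j)$.*

*Proof.* By Lemma 6, $H_j$ is $U$-stable. By (4) and $D_j\subset S$, it is generated by the highest weight vector $h_j$. Over $\mathbb A$ it is therefore the Weyl module, by definition. By (4) it commutes with base change.

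By (3) and (4), the rule $d(h_j)\otimes\bar u\mapsto\overline{d(u)}$ is an isomorphism of $U'$-modules $H_j\otimes\nabla(j)\to N_j/N_{j-1}$. To see that it is $U$-linear, take $s\in S$ and write $sd(h_j)=\sum_{d'}r_{d'}d'(h_j)$ with $r_{d'}\in R$. The $U'$-linear map
$$sd-\sum_{d'}r_{d'}d':T_j\to\Lambda$$
kills $h_j$, so its image has weights less than $j$. By Lemma 6 this image lies in $N_{j-1}$, as required. ∎

## 5. The centralizers

Let $C$ be an $R$-algebra with a chain of ideals $C=J_0\supset\dots\supset J_{n+1}=0$ and idempotents $p_k\in J_k$. Suppose that the following hold in each quotient $\bar C=C/J_{k+1}$:

- $p_k\bar Cp_k\cong R$;
- $\bar Cp_k$ and $p_k\bar C$ are $R$-free of finite rank;
- multiplication $\bar Cp_k\otimes_Rp_k\bar C\to J_k/J_{k+1}$ is bijective.

Such a chain is a split heredity chain, so $C$ is split quasi-hereditary [CPS]. The standard modules are the $\bar Cp_k$, the costandard modules are the $\operatorname{Hom}_R(p_k\bar C,R)$, and the labels are ordered $0<\dots<n$.

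**Lemma 8.** *Let $B\subset C\subset\operatorname{End}_R(\Lambda)$ be $*$-stable subalgebras. Let $M_0,\dots,M_n$ be $C$-stable submodules spanned by words, and let $m_k\in M_k$ be a word. Put*
$$L_k=Bm_k,\qquad J_k=\{\theta\in C:\theta M_i=0\text{ for all }i<k\}.$$
*Assume that:*

1. *$L_k$ is a free $R$-direct summand of $M_k$;*
2. *$J_kM_k\subset L_k$, and $J_{n+1}=0$;*
3. *some idempotent $p_k\in B\cap J_k$ acts on $M_k$ by $v\mapsto(m_k,v)m_k$.*

*Then $B=C$. This algebra is split quasi-hereditary, with standard modules $L_k$ and costandard modules $L_k^\vee$.*

*Proof.* Each $J_k$ is a $*$-stable ideal. Identify $M_k\otimes M_k$ with $\operatorname{End}_R(M_k)$ by $(u\otimes u')(v)=(u',v)u$.

Let $\theta\in J_k$. By condition 2, its restriction to $M_k$ lies in $L_k\otimes M_k$. Applying this to $\theta^*$ shows that it also lies in $M_k\otimes L_k$. By condition 1, it lies in $L_k\otimes L_k$. So restriction gives an injection
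$$J_k/J_{k+1}\hookrightarrow L_k\otimes L_k .\tag{5}$$
For $b,b'\in B$, the element $bp_kb'^*\in B\cap J_k$ maps to $bm_k\otimes b'm_k$. Hence (5) is bijective and $J_k\subset B+J_{k+1}$. Since $J_{n+1}=0$, we get $C=J_0=B$.

Under (5), the bimodule structure is $\theta(u\otimes u')\theta'=\theta u\otimes\theta'^*u'$. So in $\bar C=C/J_{k+1}$ we have
$$\bar Cp_k=L_k\otimes m_k,\qquad p_k\bar C=m_k\otimes L_k,\qquad p_k\bar Cp_k=R\,(m_k\otimes m_k).$$
Also $(u\otimes m_k)(m_k\otimes u')=u\otimes u'$. This gives the heredity chain and the stated modules. ∎

Both centralizers are $*$-stable, because $S$ and $S'$ are. We apply the lemma twice:

| $B$ | $C$ | $M_k$ | $m_k$ | $L_k$ | $p_k$ is the projector onto |
|---|---|---|---|---|---|
| $S$ | $\operatorname{End}_{U'}(\Lambda)$ | $\Lambda[n-k]$ | $h_{n-k}$ | $H_{n-k}\cong\Delta(\varpi_k)$ | $T_{n-k}$ |
| $S'$ | $\operatorname{End}_{U}(\Lambda)$ | $T_k$ | $h_k$ | $G_k\cong\Delta(k)$ | $\Lambda[k]$ |

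Condition 1 holds by (4), Proposition 7 and Lemma 4. Condition 3 holds because $T_j\cap\Lambda[i]$ is zero for $i>j$ and equals $Rh_j$ for $i=j$. It remains to check condition 2.

*First row.* An element $\theta\in J_k$ kills all $U'$-weight spaces of weight greater than $n-k$. So $\theta\Lambda\subset N_{n-k}$ by Lemma 6. This gives $\theta M_k\subset H_{n-k}$. For $k=n+1$ it gives $\theta=0$.

*Second row.* An element $\theta\in J_k$ kills $T_{k-2}$. By Lemma 3 it commutes with the caps $T_k\to T_{k-2}$. So $\theta T_k\subset G_k$. (For $k<2$ we have $G_k=T_k$.) Lemma 3 also shows that the $T_k$ generate $\Lambda$ over $S$, so $J_{n+1}=0$.

**This proves (b) and the quasi-heredity in (c3).**

The proof also gives bases of the two centralizers:
$$\{d\,d'^*: 0\le j\le n,\ d,d'\in D_j\},\qquad\{F^{(a)}1_jE^{(b)}:0\le a,b\le j\le n\}.$$
Here $1_j$ is the projector onto $\Lambda[j]$, and we use that $1_j(F^{(b)})^*$ is a unit multiple of $1_jE^{(b)}$. In particular, both centralizers commute with base change.

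## 6. Proof of (c)

**(c1).** Proposition 7 gives the filtration. It is a $\Delta$-filtration for $U$ and a $\nabla$-filtration for $U'$, after splitting each quotient into a direct sum. The quotients are $R$-free and $\Lambda\cong\Lambda^\vee$. So dualizing gives a filtration of $\Lambda$ with quotients $\nabla(\varpi_{n-j})\otimes\Delta(j)$. Hence $\Lambda$ is tilting for both algebras.

**(c2).** Put $j=n-k$. The vector $h_j$ generates $H_j$ over $U$ and $G_j$ over $U'$. So evaluation at $h_j$ is injective on both $\operatorname{Hom}_U(H_j,\Lambda)$ and $\operatorname{Hom}_{U'}(G_j,\Lambda)$. In each case it is equivariant for the other algebra.

If $g:H_j\to\Lambda$ is $U$-linear, then $g(h_j)$ lies in $T_j$ and is killed by all caps, by Lemma 3. So $g(h_j)\in G_j$. Every element of $G_j=S'h_j$ arises, by restricting an element of $S'$ to $H_j$.

If $g:G_j\to\Lambda$ is $U'$-linear, then its image lies in $N_j$, by Lemma 6. So $g(h_j)\in H_j$. Every element of $H_j=Sh_j$ arises, by restricting an element of $S$ to $G_j$.

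**(c3).** By (c1) and §5, $\Lambda$ is tilting for both centralizers. It remains to prove fullness.

The weight space $\Lambda[n-k]$ is a self-dual $S$-summand of $\Lambda$. The filtration $N_\bullet$ induces on it the factors $\Delta(\varpi_k),\Delta(\varpi_{k-2}),\dots$, each once.

The weight space $T_k$ is a self-dual $S'$-summand of $\Lambda$. By (3), the filtration induces on it one factor $\nabla(i)$ for each cup diagram on $k$ points with $i$ free points. So $\nabla(k)$ occurs once, and all other factors have $i<k$.

By self-duality these summands are tilting, and they are the summands required for fullness. ∎

**Remark 9 (the correction is necessary).** Take $n=2$ and $R=\mathbb A$. By (c2), all the Hom spaces are generated by their highest weight spaces.

The submodules of $\nabla(2)=G_2^\vee$ and $\nabla(\varpi_2)=H_0^\vee$ generated by their highest weight spaces are the images of $G_2$ and $H_0$ under the form. The zero weight spaces of $G_2$ and $H_0$ are spanned by $g_1=yx+t^{-1}xy$ and by $c$, respectively. But
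$$(g_1,g_1)=(c,c)=1+q^{-2}$$
is not a unit, so both submodules are proper. Hence
$$\operatorname{Hom}_U(\Delta(\varpi_0),\Lambda)\not\cong\nabla(2),\qquad\operatorname{Hom}_{U'}(\Delta(0),\Lambda)\not\cong\nabla(\varpi_2).$$

## 7. Proof of Lemma 1

**The basis.** We prove by induction on $n$ that the increasing monomials form a basis and that $\omega=\sum_{l=1}^nt^{l-1}v_lv_{-l}$ is central. The case $n=0$ is trivial.

Let $\Gamma$ be the algebra for $n-1$, written on the generators $v_{\pm2},\dots,v_{\pm n}$. By induction, $\omega'=\sum_{l\ge2}t^{l-1}v_lv_{-l}$ is central in $\Gamma$. Put $z=(1-t^2)\omega'$. Then $\Lambda$ is obtained from $\Gamma$ by adjoining $v=v_1$ and $\bar v=v_{-1}$, subject to
$$v^2=\bar v^2=0,\qquad uv=t^rvu,\qquad\bar vu=t^ru\bar v,\qquad\bar vv=-t^2v\bar v+z\tag{6}$$
for $u\in\Gamma$ of degree $r$. The element $\omega=v\bar v+\omega'$ commutes with $\Gamma$. It is central because
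$$\omega v=vz+t^2v\omega'=v\omega'=v\omega,\qquad\bar v\omega=z\bar v+t^2\omega'\bar v=\omega'\bar v=\omega\bar v .$$

By (6), $\Lambda=\Gamma+v\Gamma+\bar v\Gamma+v\bar v\Gamma$. The following matrices over $\Gamma$ satisfy (6), since $z$ is central of degree 2:
$$u\mapsto\begin{pmatrix}u&0&0&0\\0&t^ru&0&0\\0&0&t^{-r}u&0\\0&0&0&u\end{pmatrix},\quad
v\mapsto\begin{pmatrix}0&0&0&0\\1&0&0&0\\0&0&0&0\\0&0&1&0\end{pmatrix},\quad
\bar v\mapsto\begin{pmatrix}0&z&0&0\\0&0&0&0\\1&0&0&t^{-2}z\\0&-t^2&0&0\end{pmatrix}.$$
The first column of the image of $u_1+vu_2+\bar vu_3+v\bar vu_4$ has entries $u_1,u_2,u_3,u_4$. So $1,v,\bar v,v\bar v$ is a right $\Gamma$-basis of $\Lambda$. Moving $\bar v$ to the right of a monomial of $\Gamma$ multiplies by a unit. This completes the induction.

**The action.** Work over $\mathbb Q(q)$ in $V\otimes V$. Let $r_l$ be the left side minus the right side of (2) for $i=l$. The space of relations is spanned by the weight vectors
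$$v_av_a,\qquad r_{a,b}=v_bv_a+qv_av_b\quad(a<b,\ b\ne-a),$$
$$s_l=r_l+qr_{l+1}=v_{-l}v_l+q^2v_lv_{-l}+q\,v_{-(l+1)}v_{l+1}+q\,v_{l+1}v_{-(l+1)}\quad(1\le l\le n),$$
where terms with index $\pm(n+1)$ are zero. The anti-automorphism $v_a\mapsto v_{-a}$ of the tensor algebra permutes these vectors and exchanges the actions of $e_i$ and $f_i$. So it suffices to check stability under $f_i$.

Call the indices $\pm i,\pm(i+1)$ *active*. Three cases are immediate.

- A relation with no active index is killed.
- An $r_{a,b}$ with exactly one active index is either killed or has that index replaced by its immediate successor, which gives another relation.
- If the image of a relation has weight $\pm2\epsilon_l$, it is a multiple of a square. If that weight does not occur in $V\otimes V$, the image is zero.

We list the remaining cases. If $f_iv_a=v_{a'}$, then
$$f_i(v_av_a)=q_i^{-1}(v_{a'}v_a+q_iv_av_{a'}),$$
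which is a multiple of $r_{a,a'}$ for $i<n$ and of $s_n$ for $i=n$. For $i<n$, put $r=r_{i+1,-i}$. The coproduct gives
$$f_i\,r_{i,-(i+1)}=q^{-1}s_i,\qquad f_is_i=(1+q^2)\,r,\qquad f_is_{i+1}=qr,\qquad f_is_{i-1}=qr\quad(i>1).$$
So the space of relations is a submodule, and the action descends. ∎
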